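\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\GG}{{\cal G}}
\newcommand{\FF}{{\cal F}}
\newcommand{\BB}{{\cal B}}
\newcommand{\TT}{{\cal T}}
\newcommand{\one}{{\bf 1}}

\begin{document}
\title{Graph-Codes for Spanning Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Hamiltonicity code is a collection of graphs on a common set of $n$
vertices in which every two members have a Hamiltonian symmetric
difference. We prove that for all large $n$ the largest such code has
exactly $2^{n-2}$ members. This was known for the even $n$ that satisfy
Kotzig's perfect $1$-factorization conjecture. The proof also gives
optimal linear codes for $k$-connectivity and for containing any given
triangle-free spanning graph of bounded degree. In addition, we show that
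the largest code for containing a given spanning tree has size $O(n)$
exactly when the tree is a star or a star with one subdivided edge,
answering a question of Alon, Gujgiczer, K\"orner, Milojevi\'c and Simonyi.
\end{abstract}

\section{Introduction}

Identify each graph on a fixed set $V$ of $n$ vertices with the
characteristic vector of its edge set. The sum of two graphs over $Z_2$ is
then their symmetric difference. For a class $\FF$ of graphs on $V$, an
{\em $\FF$-code} is a collection of graphs on $V$ in which the sum of any
two distinct members lies in $\FF$. Let $M(\FF)$ be the largest size of an
$\FF$-code, and let $L(\FF)$ be the largest size of one that is a linear
space. If $\FF$ consists of all graphs containing a copy of a given
$n$-vertex graph $H$, we write $M(H)$ and $L(H)$.

Let $A(m,\delta)$ and $B(m,\delta)$ denote the largest sizes of a binary
code and of a binary linear code of length $m$ and distance at least
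$\delta$. If all graphs in $\FF$ have minimum degree at least
$\delta \geq 1$, then restricting an $\FF$-code to the edges at one vertex
shows that
\begin{equation}
\label{e11}
M(\FF) \leq A(n-1,\delta) \quad \mbox{and} \quad L(\FF) \leq B(n-1,\delta).
\end{equation}
For $\delta \in \{1,2\}$ both bounds are $2^{n-\delta}$.

These codes were introduced by Alon, Gujgiczer, K\"orner, Milojevi\'c and
Simonyi \cite{AGKMS}. They proved that the cycle $C_n$ satisfies
$M(C_n)=2^{n-2}$ whenever $K_n$ decomposes into perfect matchings any two
of which form a Hamilton cycle. They also proved that the path $P_n$
satisfies $M(P_n)=2^{n-1}$ whenever $K_{n+1}$ has such a decomposition.
Kotzig \cite{Ko} conjectured that these decompositions exist for all even
orders. This is known for the orders $p+1$ and $2p$, with $p$ an odd prime,
and for some sporadic ones. Our first result removes the dependence on the
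conjecture. It also covers the parities to which the conjecture does not
apply.

\begin{theo}
\label{t11}
For every sufficiently large $n$, $M(C_n)=L(C_n)=2^{n-2}$ and
$M(P_n)=L(P_n)=2^{n-1}$.
\end{theo}

More generally, for linear codes the bound (\ref{e11}) is tight for many
spanning structures.

\begin{theo}
\label{t12}
Let $n \geq n_0(\Delta)$ and let $H$ be a graph on $n$ vertices with maximum
degree at most $\Delta$ and minimum degree $\delta \geq 1$. If some vertex
of degree $\delta$ lies in no triangle, then $L(H)=B(n-1,\delta)$. In
particular, $M(H)=2^{n-\delta}$ if $\delta \leq 2$.
\end{theo}

\begin{theo}
\label{t13}
For every sufficiently large $n$ and every $1 \leq k \leq n^{1/6}$, the
class $\FF_k$ of $k$-connected graphs satisfies $L(\FF_k)=B(n-1,k)$.
\end{theo}

In \cite{AGKMS} the value of $L(\FF_k)$ is found for $k=1$, for $k=2$ and
even $n$, and for $k=3$ and $n=2^j-1$. The case of $k=2$ and odd $n$ is
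explicitly left open there. By Theorem \ref{t13}, $M(\FF_2)=2^{n-2}$ for
all large $n$. For every fixed $k$, the Hamming bound and the BCH codes
(see \cite{MS}) give $M(\FF_k)=\Theta(2^n/n^{\lfloor (k-1)/2 \rfloor})$.
The same estimate holds for $M(H)$ in Theorem \ref{t12}, with $k=\delta$.

By Theorem \ref{t12}, $M(T)=2^{n-1}$ for every large tree $T$ of bounded
degree. For the star, on the other hand, the answer is $n$ or $n+1$
\cite{AGKMS}. The authors of \cite{AGKMS} asked which sequences of trees
have only linear growth. Bai, Gao, Ma and Wu \cite{BGMW} obtained a partial
result, for families of trees with a prescribed number of leaves. For
individual trees the complete answer is the following.

\begin{theo}
\label{t14}
Let $T$ be a tree on $n$ vertices. If its maximum degree is at least $n-2$,
then $M(T)=\Theta(n)$. Otherwise $M(T)=\Omega(n^{4/3})$. The implicit
constants are absolute.
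\end{theo}

Our starting point is the method by which Alon \cite{Al} constructed
optimal connectivity codes in expanders. He describes a linear code by
placing a binary vector on each edge, and chooses these vectors at random
outside a sparse reserved subgraph. He then uses the reserved edges to meet
the constraints at single vertices, which leave no slack. His completion
step treats one edge at a time. This is not possible for $\delta \geq 2$,
where every vertex imposes linear equations on its vectors. We reserve
small cliques instead, and complete each clique in one step.

The construction appears in Section 2, and Theorems \ref{t11}--\ref{t13}
are deduced from it in Section 3. Section 4 deals with trees. Logarithms
are binary, and $n$ is always assumed to be sufficiently large.

\section{Codes with prescribed stars}

Call two graphs on $V$ {\em close} if their sum has maximum degree at most
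$\sqrt n$. The aim of this section is the following statement.

\begin{theo}
\label{t21}
Let $C \subseteq Z_2^{n-1}$ be a linear code of dimension
$r \geq n-1-n^{1/5}$ in which no coordinate is identically zero. Let $\BB$
be a family of at most $2^{\binom n2-n}$ graphs on $V$. Then there is a
linear space $\GG$ of graphs on $V$ with the following properties.
\begin{enumerate}
\item The edges of $K_n$ at each vertex can be ordered so that restriction
to these edges is a bijection from $\GG$ onto $C$.
\item Every nonzero member of $\GG$ is close to a graph that is not in $\BB$.
\end{enumerate}
\end{theo}

Put $m=n-1$ and $s=\lfloor n^{1/5} \rfloor$. The dual code $W=C^{\perp}$ has
dimension at most $s$ and contains no word of weight $1$. Let $\one$ be the
all-ones word, let $W'$ be the span of $W$ and $\one$, and write $|w|$ for
the weight of a word $w$. We first select two useful sets of coordinates.

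\begin{lemma}
\label{l22}
There are disjoint sets $I,J \subseteq [m]$, with $|I| \geq m/2$ and
$|J| \leq 2s$, for which the following hold.
\begin{enumerate}
\item Every $w \in W$ that is not constant on $I$ takes each of the values
$0,1$ on at least $m/(2s+2)$ coordinates of $I$.
\item Every $w \in W'$ that vanishes on $I$ has at least $\min\{2,|w|\}$
ones in $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Begin with $I=[m]$. As long as some word of $W'$ is nonzero on $I$ but has
fewer than $m/(2s+2)$ ones there, delete its support from $I$. Each step
lowers the dimension of the restriction of $W'$ to $I$. Hence there are at
most $s+1$ steps, and at the end $|I| \geq m/2$. The first property follows
by considering $w$ and $w+\one$.

The space $W_0$ of words of $W'$ vanishing on $I$ does not contain $\one$,
so its dimension is at most $s$. Choose $J_0 \subseteq [m]-I$ so that
restriction is a bijection from $W_0$ onto $Z_2^{J_0}$. Exactly $|J_0|$
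words of $W_0$ have a single one in $J_0$. For each of them that has weight
at least $2$, pick one more coordinate of its support. Let $J$ consist of
$J_0$ and the coordinates picked.
\end{proof}

Partition $V$ into {\em blocks} of sizes between $\sqrt n/5$ and
$\sqrt n/2$. An edge is {\em inner} if it lies in a block, and {\em outer}
otherwise. Each vertex will label its edges by the coordinates of $C$. The
next lemma provides labels for the inner edges under which the parity
checks at different vertices are essentially independent.

\begin{lemma}
\label{l23}
For every block $Q$ there are injections $\ell_y:Q-y \to [m]$, $y \in Q$,
with the following property. If $x \in Q$ and the words $w_y \in W$,
$y \in Q-x$, satisfy
\begin{equation}
\label{e21}
w_y(\ell_y(z))=w_z(\ell_z(y)) \quad \mbox{for all distinct } y,z \in Q-x,
\end{equation}
then there is a $b \in Z_2$ so that $w_y=b\one$ for all $y \in Q-x$.
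\end{lemma}
\begin{proof}
Put $q=|Q|$ and order $Q$ cyclically. Call the $|J|$ vertices following $y$
its {\em successors}, and let $\ell_y$ map them onto $J$. On the rest of
$Q-y$ let $\ell_y$ be a uniformly random injection into $I$, chosen
independently for each $y$. An edge in $Q$ is {\em plain} if neither end is
a successor of the other. Both labels of a plain edge lie in $I$, and each
vertex is in at most $4s$ edges of $Q$ that are not plain.

Given $x$ and a solution of (\ref{e21}), let $Y$ be the set of all
$y \in Q-x$ for which $w_y$ is not constant on $I$. Put $j=|Y|$ and
$Z=Q-x-Y$, and for $z \in Z$ let $b_z$ be the value of $w_z$ on $I$. If
$j \leq q/2$, then any two vertices of $Z$ are joined by a path of two
plain edges inside $Z$, so all the $b_z$ are equal.

We claim that with positive probability every solution, for every $x$, has
$j=0$. Fix $j \geq 1$. There are at most $2^j$ possibilities for
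$(b_z)_{z \in Z}$, since either these values are equal or $|Z|<j$. Thus
there are at most $q(q2^{s+1})^j$ choices of $x$, $Y$, $(w_y)_{y \in Y}$ and
$(b_z)_{z \in Z}$. Fix one of them. At least $j(q-2-4s)/2 \geq jq/4$ plain
edges of $Q-x$ meet $Y$. Expose their labels edge by edge, in each edge
exposing last the label at an end in $Y$. By the first part of Lemma
\ref{l22}, given all previous labels, this last label violates (\ref{e21})
with probability at least
$$
\frac{m/(2s+2)-q}{m} \geq \frac{1}{3s}.
$$
The probability that some solution has $j \geq 1$ is therefore at most
$$
\sum_{j \geq 1} q\left(q2^{s+1}e^{-q/(12s)}\right)^j.
$$
This is less than $1$, as $q/s \geq n^{0.3}/5$ and $s \leq n^{0.2}$. The
claim follows.

Fix labels as in the claim and consider a solution of (\ref{e21}). All the
words $w_y$ take the same constant value $b$ on $I$. If $z \neq x$ is a
successor of $y$, then $\ell_z(y) \in I$, and so $w_y(\ell_y(z))=b$. Hence
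$w_y+b\one$ vanishes on $I$ and has at most one nonzero coordinate in $J$.
By the second part of Lemma \ref{l22} its weight is at most $1$, and it is
the zero word if $x$ is not a successor of $y$. There is such a $y$, so
$b\one \in W$. Every word $w_y+b\one$ thus lies in $W$, and must be zero
because $W$ has no word of weight $1$.
\end{proof}

Extend each $\ell_y$ arbitrarily to a bijection from $V-y$ to $[m]$. For a
graph $G$ define its {\em view} $G_y \in Z_2^m$ at $y$ by
$G_y(\ell_y(z))=G(yz)$. Let $\TT$ be the space of all graphs whose views
all lie in $C$. This is a Tanner code \cite{Ta} on $K_n$.

\begin{lemma}
\label{l24}
The space $\TT$ has the following properties.
\begin{enumerate}
\item If $F$ is a set of outer edges and $K_n-F$ is connected, then
restriction maps $\TT$ onto $Z_2^F$.
\item If $x$ lies in the block $Q$ and $c \in C$ is supported on
$\ell_x(Q-x)$, then some $G \in \TT$ with all its edges in $Q$ has $G_x=c$.
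\end{enumerate}
\end{lemma}
\begin{proof}
If the first assertion fails, then some nonzero $f \in \TT^{\perp}$ is
supported on $F$. By the definition of $\TT$ there are words $w_y \in W$
with $f(yz)=w_y(\ell_y(z))+w_z(\ell_z(y))$ for all edges $yz$. As $f$
vanishes on the inner edges, Lemma \ref{l23} shows that each $w_y$ is $0$
or $\one$. So $f$ is a nonempty cut of $K_n$ contained in $F$, a
contradiction.

For the second assertion put $G(xy)=c(\ell_x(y))$ for $y \in Q-x$. The
values of $G$ inside $Q-x$ have to satisfy
$$
\sum_{z \in Q-x-y} w(\ell_y(z))G(yz)=w(\ell_y(x))c(\ell_x(y))
\qquad (y \in Q-x,\ w \in W).
$$
A linear combination of these equations is specified by one word
$w_y \in W$ for each $y$. If its left side vanishes identically, then
(\ref{e21}) holds, and all $w_y$ equal the same word $b\one \in W$. Its
right side is then $\langle b\one,c \rangle=0$. Hence the system has a
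solution.
\end{proof}

We will obtain $\GG$ as the image of a linear map $\phi:Z_2^r \to \TT$. As
in \cite{Al}, such a map is described by vectors $v(e) \in Z_2^r$, where
$e$ is an edge of $\phi(u)$ iff $\langle u,v(e) \rangle=1$. Let $N_y$ be the
space of all $u$ for which $\phi(u)$ has no outer edge at $y$. The
completion step is as follows.

\begin{lemma}
\label{l25}
Suppose that a linear map $\phi:Z_2^r \to \TT$ satisfies two conditions:
\begin{enumerate}
\item[(a)] at each vertex, the vectors of the outer edges are linearly
independent;
\item[(b)] for each block $Q$, the sum of the spaces $N_y$, $y \in Q$, is
direct.
\end{enumerate}
Then there is a linear map $\phi':Z_2^r \to \TT$, with the same vectors on
the outer edges, so that $u \mapsto \phi'(u)_y$ is a bijection onto $C$ for
every $y$.
\end{lemma}
\begin{proof}
Let $Q$ be a block of size $q$. For $y \in Q$ let $C^y$ be the space of words
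of $C$ supported on $\ell_y(Q-y)$. Then $\dim C^y \geq r-(n-q)$, while
$\dim N_y=r-(n-q)$ by (a). Choose an injective linear map
$\theta_y:N_y \to C^y$ and a basis of $N_y$. For each $u$ in this basis the
word $\phi(u)_y+\theta_y(u)$ lies in $C^y$. By Lemma \ref{l24} it is the
view at $y$ of a graph $\psi_Q(u) \in \TT$ with all its edges in $Q$.

By (b), the union of the chosen bases over all $y \in Q$ is linearly
independent. Thus $\psi_Q$ extends to a linear map from $Z_2^r$ to the
space of members of $\TT$ with all their edges in $Q$. Put
$\phi'=\phi+\sum_Q \psi_Q$. Then $\phi'(u)_y=\theta_y(u)$ for all $u \in N_y$.
If $\phi'(u)_y=0$, then $u \in N_y$, as the outer edges were not changed,
and hence $u=0$. Since $\dim C=r$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t21}]
Define $\phi$ by mapping the unit vectors to independent, uniformly random
members of $\TT$. For each set $F$ as in Lemma \ref{l24}, the vectors
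$v(e)$, $e \in F$, are then independent and uniform in $Z_2^r$. We use this
fact three times.

First let $F$ be the set of outer edges at a vertex whose block has size
$q$. Their vectors are linearly dependent with probability at most
$2^{n-q-r} \leq 2^{s+1-q}=o(1/n)$. So (a) holds with probability $1-o(1)$.

Next let $Q$ be a block of size $q$, fix a vertex $z \notin Q$, and let $F$
consist of the edges between $Q$ and $V-Q-z$. If (b) fails for $Q$, then
for some set $Y \subseteq Q$ of size $j \geq 2$ there are nonzero vectors
$u_y \in N_y$, $y \in Y$, with sum zero. Given $Y$, there are at most
$2^{n(j-1)}$ tuples of nonzero vectors with sum zero. Each of them
satisfies $u_y \in N_y$ for all $y \in Y$ with probability at most
$2^{-j(n-q-1)}$. Since $q \leq \sqrt n/2$, condition (b) fails for $Q$ with
probability at most $2^q2^{-n+q(q+1)} \leq 2^{-n/2}$. So (b) also holds with
probability $1-o(1)$.

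Finally, let $R$ consist of the inner edges and a path through one vertex
of each block, and let $F$ be the set of all other edges. The graph $R$ is
connected and has maximum degree at most $\sqrt n$. For $u \neq 0$ the
restriction of $\phi(u)$ to $F$ is uniformly distributed. Hence the
probability that all graphs agreeing with $\phi(u)$ on $F$ belong to $\BB$
is at most $|\BB|2^{-\binom n2} \leq 2^{-n}$. With probability at least
$1/2$ this happens for no $u \neq 0$.

Fix a map $\phi$ with all three properties. The image of the map $\phi'$
given by Lemma \ref{l25} is the required space.
\end{proof}

\section{Cycles, connectivity and graphs of bounded degree}

Let $h$ be the binary entropy function. Given $\Delta \geq 1$, put
$\gamma=2^{-\Delta-2}$ and fix $\eta \in (0,1/10)$ with
$h(2\eta) \leq \gamma/4$. Call a graph on $V$
{\em $(\Delta,\varepsilon)$-good} if it satisfies the following.
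\begin{enumerate}
\item[(G1)] The edge density between any two disjoint sets of at least
$\varepsilon n$ vertices is within $\varepsilon$ of $1/2$.
\item[(G2)] At most one vertex has degree less than $n/10$.
\item[(G3)] If a vertex $x$ has degree less than $\eta n$, then every set of
at most $\Delta$ vertices other than $x$ has at least $\gamma n$ common
neighbors.
\end{enumerate}

\begin{lemma}
\label{l31}
For fixed $\Delta$ and $\varepsilon>0$, the random graph $G(n,1/2)$ is
close to a graph that is not $(\Delta,\varepsilon)$-good with probability
$o(2^{-n})$.
\end{lemma}
\begin{proof}
If it is close to a graph violating (G1), then one of its own densities
between two such sets differs from $1/2$ by more than $\varepsilon/2$. By
Chernoff's inequality this has probability at most
$2 \cdot 4^ne^{-\varepsilon^4n^2/2}$.

If it is close to a graph violating (G2), then two of its vertices have at
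most $0.101(n-2)$ neighbors each among the other vertices. As
$h(0.101)<0.48$, this has probability at most $n^22^{-1.04(n-2)}$.

Suppose it is close to a graph in which a vertex $x$ and a set $S$ violate
(G3). Among the $n' \geq n-\Delta-1$ remaining vertices, $x$ then has at
most $2\eta n'$ neighbors and $S$ has at most $2\gamma n'$ common
neighbors. The latter is at most half the expected number. For fixed $x$
and $S$ these two events are independent, so both occur with probability at
most
$$
2^{-(1-h(2\eta))n'}e^{-\gamma n'/2} \leq 2^{-(1+\gamma/4)n'}.
$$
There are only $O(n^{\Delta+1})$ choices of $x$ and $S$.
\end{proof}

\begin{lemma}
\label{l32}
Fix $\Delta$ and $\varepsilon>0$. For all large $n$ and all
$1 \leq \delta \leq n^{1/6}$ there is a linear space of $B(n-1,\delta)$
graphs on $V$ whose nonzero members are $(\Delta,\varepsilon)$-good and
have minimum degree at least $\delta$.
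\end{lemma}
\begin{proof}
Let $C$ be a largest linear code of length $n-1$ and distance at least
$\delta$. By the Gilbert--Varshamov bound its codimension is at most
$\delta \log n \leq n^{1/5}$. Replace each identically zero coordinate by a
copy of a nonzero one. This keeps the size and does not lower the distance.
Now apply Theorem \ref{t21}, with $\BB$ the family of graphs that are close
to a graph that is not good. Lemma \ref{l31} gives the required bound on
$|\BB|$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t11} and \ref{t13}]
The upper bounds follow from (\ref{e11}). Let $G$ be a nonzero member of
the space in Lemma \ref{l32}, with $\Delta=1$ and $\varepsilon=1/50$, and
let $x$ be a vertex of minimum degree in $G$. By (G2), all degrees in $G-x$
are at least $n/10-1$. After deleting at most $n/20$ further vertices,
every component has at least $n/20$ vertices, and by (G1) there is only one
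component. So the connectivity of $G-x$ exceeds $n/20$. Since $x$ has at
least $\delta$ neighbors, $G$ is $\delta$-connected. This proves Theorem
\ref{t13}.

By (G1) the independence number of $G-x$ is less than $n/20$. Chv\'atal and
Erd\H{o}s \cite{CE} proved that if the connectivity of a graph exceeds its
independence number, then any two of its vertices are the ends of a
Hamilton path. Applying this to $G-x$, we see that $G$ has a Hamilton path
if $\delta=1$ and a Hamilton cycle if $\delta=2$.
\end{proof}

For Theorem \ref{t12} we use the following special case of the Blow-up
Lemma with restricted images.

\begin{lemma}[Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS}]
\label{l33}
For all $p,\Delta$ and $d,c>0$ there are $\varepsilon_0,\alpha>0$ with the
following property. Let $V_1,\ldots,V_p$ be large disjoint sets of vertices
of a graph $G$, with sizes differing by at most $1$. Suppose that for
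$i \neq j$ every vertex of $V_i$ has at least $d|V_j|$ neighbors in $V_j$,
and that the density between any subsets of $V_i$ and $V_j$ of relative
size at least $\varepsilon_0$ is within $\varepsilon_0$ of $1/2$. Let $H$
have maximum degree at most $\Delta$ and a partition into independent sets
$X_i$ with $|X_i|=|V_i|$. For at most $\alpha|V_i|$ vertices $b$ of each
$X_i$, let a set $S_b \subseteq V_i$ of size at least $c|V_i|$ be given. Then
$H$ has an embedding in $G$ that maps each $X_i$ onto $V_i$ and each such
$b$ into $S_b$.
\end{lemma}

\begin{lemma}
\label{l34}
For every $\Delta$ there is an $\varepsilon>0$ with the following property.
Let $G$ be $(\Delta,\varepsilon)$-good, let $x$ be a vertex of minimum
degree in $G$, and let $H$ be an $n$-vertex graph of maximum degree at most
$\Delta$. If $G[N_G(x)]$ contains a copy of $H[N_H(a)]$ for some vertex $a$
of $H$, then $G$ contains a copy of $H$.
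\end{lemma}
\begin{proof}
If $x$ has degree less than $\eta n$, map $a$ to $x$ and $N_H(a)$ to the
given copy. Otherwise map nothing. Let $H'$ and $G'$ be the graphs induced
on the vertices not used so far. In both cases all degrees in $G'$ are at
least $\eta n-\Delta-1$, using (G2) in the first case. At most $\Delta^2$
vertices $b$ of $H'$ have neighbors that are already mapped, and these
neighbors differ from $a$. By (G3), their images have a set $S_b$ of at
least $\gamma n-\Delta-1$ common neighbors in $G'$.

By the Hajnal--Szemer\'edi Theorem \cite{HS}, $H'$ has a partition into
$p=\Delta+1$ independent sets with sizes differing by at most $1$. Split
the vertices of $G'$ at random into sets $V_i$ of the same sizes. With high
probability, for all $i$, every vertex of $G'$ has at least $\eta|V_i|/2$
neighbors in $V_i$ and every $S_b$ has at least $\gamma|V_i|/2$ elements in
$V_i$. Take $\varepsilon_0$ from Lemma \ref{l33} with $d=\eta/2$ and
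$c=\gamma/2$, and put $\varepsilon=\varepsilon_0/(2p)$. By (G1) that lemma
applies. It embeds $H'$ in $G'$ with each $b$ mapped into $S_b$, and this
extends the initial map to a copy of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t12}]
Let $a$ be a vertex of degree $\delta$ that lies in no triangle. Then
$H[N_H(a)]$ consists of $\delta$ isolated vertices. So Lemma \ref{l34}
applies to every nonzero member of the space in Lemma \ref{l32}, giving
$L(H) \geq B(n-1,\delta)$. The matching upper bounds are in (\ref{e11}).
\end{proof}

\section{Trees admitting only small codes}

The case of the star in Theorem \ref{t14} is proved in \cite{AGKMS}. There
is just one tree of maximum degree $n-2$. It is contained in $K_{2,n-2}$,
so the $n$ spanning stars form a code for it. The rest of the theorem
follows from the three propositions below.

\begin{prop}
\label{p41}
If the sum of any two distinct members of $\GG$ has no isolated vertex and
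has a vertex of degree at least $n-2$, then $|\GG|=O(n)$.
\end{prop}
\begin{proof}
Color each pair of members by a vertex $y$ of degree at least $n-2$ in
their sum. Say that the pair {\em misses} $x \neq y$ if $xy$ is not an edge
of the sum. A pair misses at most one vertex. Let $g$ be the maximum of
$|P|/|X|$ over all $P \subseteq \GG$ with $|P| \geq 2$ and all
$X \subseteq V$ such that at least half the pairs in $P$ have their color
in $X$. Let $P_0,X_0$ attain this maximum. Since $|\GG| \leq gn$, it
suffices to derive a contradiction when $g$ exceeds a large absolute
constant.

Fix $x \in X_0$. Distinct members of $\GG$ have distinct neighborhoods at
$x$, so the pairs whose sum has degree $n-1$ at $x$ form a matching. Let
$\Gamma$ be a bipartite graph on $P_0$ consisting of at least half of the
other pairs of color $x$. Represent each member on one side of $\Gamma$ by
its neighborhood at $x$, and each member on the other side by the
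complement of this neighborhood in $V-x$. The sets representing the ends of
an edge of $\Gamma$ differ in a single vertex, the {\em direction} of the
edge.

For a set $P \subseteq P_0$ of size $p \geq 1$, let $e(P)$ be the number of
edges of $\Gamma[P]$, and let $z(P)$ be the number of pairs in $P$ that miss
$x$. The edges of $\Gamma[P]$ of any one direction form a cut, and they
also form a matching. The size of this cut is thus at most the size of its
smaller side, and induction gives
\begin{equation}
\label{e41}
e(P) \leq p \log p.
\end{equation}
We claim that
\begin{equation}
\label{e42}
e(P) \leq f(P), \quad \mbox{where} \quad f(P)=\sqrt{p(gp+z(P))}-\sqrt p.
\end{equation}
If $P$ is split into nonempty sets $P_1,P_2$ of sizes $p_1 \leq p_2$, then by
Cauchy--Schwarz
\begin{equation}
\label{e43}
f(P)-f(P_1)-f(P_2) \geq \sqrt{p_1}+\sqrt{p_2}-\sqrt p \geq \sqrt{p_1}/2.
\end{equation}

Let $P$ be a smallest counterexample to (\ref{e42}), and put $d=g+z(P)/p$.
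The graph $\Gamma[P]$ has an edge, and by (\ref{e43}) it is connected.
Splitting it along any direction shows that
$e(P) \leq f(P)+p/2 \leq 2p\sqrt d$. On the other hand,
$e(P)>p(\sqrt d-1)$, so (\ref{e41}) gives $p>2^{\sqrt d-1} \geq 32d$. Hence
$z(P) \leq p^2/32$.

Let $D$ be the set of directions in $\Gamma[P]$. The larger side of this
bipartite graph has at least $p/2$ members and at least $p^2/16$ pairs. By
connectivity, in the sum of such a pair all neighbors of $x$ lie in $D$.
The pair therefore misses $x$ or has its color in $D \cup \{x\}$. At most
half of these pairs miss $x$, so the definition of $g$ gives
$|D|+1 \geq p/(2g)$, and thus $|D| \geq p/(4g)$. It follows that some
direction occurs on at most $8g\sqrt d \leq 8d^{3/2}$ edges.

Split $P$ along this direction into $P_1,P_2$, with $p_1 \leq p_2$. If
$p_1 \geq 256d^3$, then (\ref{e43}) yields $e(P) \leq f(P)$. Otherwise
(\ref{e41}) gives $e(P) \leq f(P_2)+p_1(9+3\log d)$, whereas
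$$
f(P)-f(P_2) \geq (\sqrt{pd}-1)(\sqrt p-\sqrt{p_2}) \geq p_1(\sqrt d-1)/2.
$$
As $d \geq g$ is large, again $e(P) \leq f(P)$. This proves (\ref{e42}).

Now put $p=|P_0|$, and let $z_x$ be the number of pairs in $P_0$ that miss
$x$. Then $\sum_x z_x \leq p^2/2$ and $p=g|X_0|$. By (\ref{e42}) and
concavity,
$$
\frac{p^2}{8} \leq \frac12\binom p2
\leq \sum_{x \in X_0}\left(\frac p2+2p\sqrt{g+z_x/p}\right)
\leq p|X_0|\left(\frac12+2\sqrt{3g/2}\right).
$$
Thus $g/8 \leq 1/2+2\sqrt{3g/2}$, which is false for large $g$.
\end{proof}

\begin{prop}
\label{p42}
If the maximum degree of the tree $T$ is between $0.99n$ and $n-3$, then
$M(T)=\Omega(n^{4/3})$.
\end{prop}
\begin{proof}
Put $k=\lfloor n^{1/3}/3 \rfloor$. Partition $V$ into sets
$Y_1,\ldots,Y_{k^2}$ of size $k$, a set $Z$ of size $4k^3$, and a set $N$ of
size at least $n/2$. The code will be indexed by the $k^4$ {\em points}
$(i,j,y)$, where $i \in [k^2]$, $j \in [k]$ and $y \in Y_i$. Call $y$ the
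{\em label} of the point. The points with given $i,j$ form a {\em group}.

Define a multigraph on the groups. Two groups with different $i$ are joined
by one edge. Two groups with the same $i$ are joined by $k^2$ edges, one
for each pair of points between them. All degrees are less than $2k^3$, so
there is a proper edge coloring with colors in $Z$. In this way every pair
of points from different groups receives a color.

For two points with labels $y,y'$ we require the following edges to be in
the sum of the corresponding graphs.
\begin{enumerate}
\item If they are in the same group: all edges meeting $\{y,y'\}$ except
$yy'$.
\item If they are in different groups with the same $i$, and the pair has
color $z$: all edges at $z$.
\item If they have different $i$, and the pair has color $z$: all edges at
$z$ except $zy$ and $zy'$, the edge $yy'$, and all edges between $\{y,y'\}$
and $N$.
\end{enumerate}
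To meet these requirements it suffices to find, for each edge $e$ not inside
$N$, a set of points that separates every pair requiring $e$. We then put
$e$ in the graphs indexed by this set. In the following list $y,y'$ denote
labels and $z \in Z$.
\begin{itemize}
\item Let $e$ join $z$ to a vertex of $Z \cup N$. The pairs requiring $e$
correspond to at most two color classes of the multigraph. Their union is
bipartite, and we take the groups on one side.
\item Let $e$ join $y$ to $N$. Take the points with label $y$.
\item Let $e=yy'$, with $y \in Y_i$ and $y' \in Y_{i'}$. If $i=i'$, take the
points with label $y$ or $y'$. Otherwise take those with label in
$\{y\} \cup (Y_{i'}-y')$.
\item Let $e=yz$. Start with the set of points with label $y$. It separates
the relevant pairs inside each group, and still does so if it is
complemented within some of the groups. An edge of color $z$ in the
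multigraph contributes either a single pair, or only pairs in which neither
label is $y$. All its pairs are separated after complementing, if needed,
within one of its two groups. The edges of color $z$ form a matching, so
this can be done for all of them at once.
\end{itemize}
Choose the edges inside $N$ at random, independently for each graph. With
high probability every sum has at least $n^2/40$ edges inside $N$. It then
has a subgraph there of minimum degree at least $n/40$, and so contains
inside $N$ every forest on at most $n/40$ vertices.

Root $T$ at a vertex $a$ of maximum degree. There are between $2$ and
$n/100$ vertices at distance at least $2$ from $a$. Together with their
parents they induce a forest $T_0$ on at most $n/50$ vertices. All other
vertices besides $a$ are leaves attached to $a$. In each of the three cases
above, the sum has a vertex $c \notin N$ whose non-neighbors form a set $S$
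of at most two vertices outside $N$, where $S$ is a clique completely joined
to $N$. Embed $T_0$ inside $N$, and move $|S|$ of its vertices that are not
adjacent to $a$ onto $S$. Map $a$ to $c$ and the remaining leaves to the
remaining vertices. This is a copy of $T$.
\end{proof}

In the remaining range we return to assigning vectors to edges. We use the
theorem of Frankston, Kahn, Narayanan and Park \cite{FKNP} in the following
form, where $c_0$ is an absolute constant. Suppose that a random set $R$ of
at most $n$ edges satisfies $\mbox{Prob}(S \subseteq R) \leq q^{|S|}$ for
every set $S$. If each edge is kept independently with probability at least
$c_0q\log n$, then with probability at least $1/2$ the kept edges contain
one of the possible values of $R$.

\begin{prop}
\label{p43}
If the maximum degree of the tree $T$ is at most $0.99n$, then
$L(T) \geq n^2$.
\end{prop}
\begin{proof}
Put $r=\lceil 2\log n \rceil$, $\rho=(\log n)^{-3}$ and
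$b=\lceil \log^4 n \rceil$. We are in Case 1 if $T$ has two vertices
$a_1,a_2$ with at least $\sqrt n$ leaves attached to each, and in Case 2
otherwise. Choose a set $D$ of $b$ vertices of $T$ containing all vertices
of degree at least $\rho n/2$, and containing $a_1,a_2$ in Case 1.

In Case 2 there are at least $n^{0.4}$ vertices of degree at most $2$ with
pairwise disjoint closed neighborhoods. This is clear if $n^{0.4}$ vertices
have a leaf attached. If not, delete the leaves at a vertex $a$ having the
most leaves. The remaining tree has at least $n/100$ vertices and at most
$n^{0.9}+1$ leaves. All but $O(n^{0.9})$ of its vertices therefore have a
closed neighborhood consisting of three vertices of degree $2$ other than
$a$, and a greedy choice gives the assertion. Discard the at most $b$
chosen vertices whose closed neighborhoods meet $D$, and call the others
{\em safe}.

Partition $V$ into sets $X_1,\ldots,X_r$ of size $b$, sets $Y_1,\ldots,Y_r$,
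and a set $N$ of size at least $n/2$. The sets $Y_i$ are empty in Case 1 and
have size $\lceil n^{1/4} \rceil$ in Case 2. Regard each $X_i$ as a copy of
$D$, and put $X=\bigcup X_i$. Assign the unit vector $e_i \in Z_2^r$ to all
edges inside $X_i$ and to all edges from $X_i$ to $V-X-Y_i$.

In Case 1 let $x_i,x_i' \in X_i$ be the copies of $a_1,a_2$. For $i<j$ assign
$e_i$ to $x_ix_j$ and $x_i'x_j'$, and $e_j$ to $x_ix_j'$ and $x_i'x_j$. For
$i \neq j$ assign $e_i$ to the edges from $x_i$ to $X_j-\{x_j,x_j'\}$. Thus
every vertex of $X-X_i$ is joined to $x_i$ or $x_i'$ by an edge with vector
$e_i$.

In both cases call all other edges {\em free}, and give them independent
uniformly random vectors. This defines a linear map $\phi$ from $Z_2^r$ to
the graphs on $V$. As $2^r<n^3$, it suffices to show that for each
$u \neq 0$ the graph $\phi(u)$ contains $T$ with probability at least
$1-n^{-3}$. Fix $i$ with $u_i=1$. Then $\phi(u)$ contains all the edges to
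which we assigned $e_i$, and contains each free edge independently with
probability $1/2$. Map $D$ onto its copy $X_i$.

In Case 1 cover $X-X_i$ by leaves outside $D$ attached to $a_1$ or $a_2$, and
allocate the remaining vertices of $T$ to $N$. In Case 2 allocate, for each
$j \neq i$, a set of $b$ safe vertices to $X_j$ and their neighbors to
$Y_j$. Fill all the sets $Y_j$, including $Y_i$, with further safe vertices,
and allocate the rest to $N$. Let $T'$ be the forest induced on the
allocated vertices. Map the vertices allocated to each part onto that part
by a uniformly random bijection, independently for different parts. The
edges of $T$ outside $T'$ always go to edges to which we assigned $e_i$.
The edges of $T'$ go to a random set $R$ of free edges.

A vertex of $T'$ has at most one neighbor allocated to $X_j$, at most $2b+1$
allocated to $Y_j$, and at most $\rho n/2$ allocated to $N$. In each case
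this is at most a $\rho$ fraction of the part. Let $S$ be a set of edges,
which we may assume is a forest. Root its components, and expose the
preimages of its at most $2|S|$ vertices, parents before children. Suppose a
child lies in a part of size $t$ in which $l$ preimages are already
exposed. Its preimage is adjacent to that of its parent with conditional
probability at most $\rho t/(t-l)$. Since
$\prod_{l<l'} t/(t-l) \leq e^{l'}$ for $l' \leq t$, we get
$$
\mbox{Prob}(S \subseteq R) \leq (e^2\rho)^{|S|}.
$$
Put $k=\lceil 3\log n \rceil$. The free edges of $\phi(u)$ can be coupled to
contain $k$ independent random sets, each of density
$1/(2k) \geq c_0e^2\rho\log n$. Each of these sets completes a copy of $T$
with probability at least $1/2$. So $\phi(u)$ fails to contain $T$ with
probability at most $2^{-k} \leq n^{-3}$.
\end{proof}

\section{Concluding remarks and open problems}
\begin{itemize}
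\item
Let $\FF$ be the class of graphs having a spanning tree with exactly $t$
leaves, which is studied in \cite{BGMW} for $t=O(n/\log n)$. Our
construction gives $M(\FF)=2^{n-1}$ for all large $n$ and all
$2 \leq t \leq n-25\log n$. Indeed, every nonzero graph in the code we
constructed for $P_n$ has a spanning tree with two leaves. By (G2) and a
random choice, it has a dominating set of at most $10\ln n+2$ vertices, and
hence a connected dominating set at most three times as large. This gives a
spanning tree with at least $n-25\log n$ leaves. By a theorem of Schuster
\cite{Sc}, the numbers of leaves of the spanning trees of a connected graph
form an interval.

\item
Without the assumption on triangles, every $H$ of maximum degree at most
$\Delta$ with no isolated vertex satisfies
$L(H) \geq 2^{n-O(\log^2 n)}$. To see this, note that $G(w,1/2)$ is
$K_{\Delta}$-free with probability $2^{-\Omega(w^2)}$, as $K_w$ contains
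$\Omega(w^2)$ edge-disjoint copies of $K_{\Delta}$ for $w \geq \Delta \geq 2$.
Summing over the possible neighborhoods, the probability that some vertex
of $G(n,1/2)$ has a $K_{\Delta}$-free neighborhood is at most
$2^{-n+O(\log^2 n)}$. By Lemmas \ref{l31} and \ref{l34}, the same bound
holds for the probability that $G(n,1/2)$ contains no copy of $H$. A random
linear code now gives the estimate. We do not know whether
$M(H)=2^{n-2}$ when $H$ is a triangle factor.

\item
For fixed $k \geq 3$, Theorem \ref{t13} determines $M(\FF_k)$ exactly when
$A(n-1,k)=B(n-1,k)$, and otherwise only up to a constant factor. For
example, the Hamming codes give $M(\FF_3)=2^{n-1}/n$ when $n$ is a large
power of $2$. Is $M(\FF_k)=A(n-1,k)$ for all large $n$? This is true if $n$
is prime and $k<n$ is odd, by the following variant of a construction in
\cite{AGKMS}. Add a parity bit to an optimal code and index the coordinates
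by $Z_n$. To a word $c$ assign the graph of all edges $xy$ with
$c_{x+y}=1$. If $X,Y$ are disjoint nonempty sets with $|X|+|Y|>n-k$, then
$|X+Y| \geq n-k$ by the Cauchy--Davenport Theorem. Any two words differ in
at least $k+1$ coordinates, so the sum of their graphs has an edge between
$X$ and $Y$.

\item
Theorem \ref{t12} needs some bound on the degrees, even for trees. Suppose
$H$ has no isolated vertex and has maximum degree $\Delta$, and fix one
member $G_0$ of a code for $H$. Any other member $G$ is determined by a
vertex of degree at least $\Delta$ in $G+G_0$ together with its
neighborhood. Hence $M(H) \leq 1+n\sum_{j \geq \Delta}\binom{n-1}{j}$, which
is exponentially smaller than $2^n$ when $\Delta \geq (1/2+\varepsilon)n$.
It remains open to characterize the trees with $M(T)=2^{n-1}$, and to find
the best exponent in the second part of Theorem \ref{t14}.
\end{itemize}

\end{document}
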